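\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}} \def\sM{{\mathfrak M}}
\def\sN{{\mathfrak N}} \def\sD{{\mathfrak D}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dT{{\mathbb T}}
\def\dN{{\mathbb N}} \def\bL{{\mathbf L}}
\def\ran{{\rm ran\,}} \def\RE{{\rm Re\,}} \def\tr{{\rm tr\,}}
\def\diag{{\rm diag\,}}
\def\Sn{{\mathbf S}^{\rm nor}} \def\Sc{{\mathbf S}^{\rm col}}
\def\ovl{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Passive realizations with a normal main operator]
{The realization problem for passive systems\\ with a normal main operator}
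\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer functions of passive discrete-time systems with a normal
main operator are determined for input and output spaces of arbitrary
dimension. They are characterized exactly by a family of coefficient
inequalities and, within the absolute factor $3$, by a single
factorization property of the Hankel matrix. The corresponding
realization is explicit. For collocated systems, which include the
quasi-selfadjoint ones, the natural positivity condition is shown to be
insufficient, and a Besov condition which makes it sufficient is found,
with the sharp weight $\log^2$. The separated sets of eigenvalues which
serve for all realizations, up to a constant factor, are described by a
density condition.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{passive system} $\tau=\{T;\sM,\sN,\sH\}$ consists of three
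separable Hilbert spaces and a contraction
\begin{equation}\label{T}
T=\begin{pmatrix}D&C\\ B&A\end{pmatrix}:\sM\oplus\sH\to\sN\oplus\sH .
\end{equation}
It transforms inputs $u_k\in\sM$ into outputs $y_k\in\sN$ by the rule
\[
x_{k+1}=Ax_k+Bu_k,\qquad y_k=Cx_k+Du_k .
\]
One calls $A$ the \textit{main operator} and
\begin{equation}\label{transfer}
\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B
=\sum_{k=0}^\infty\Theta_k\lambda^k,\qquad\lambda\in\dD,
\end{equation}
the \textit{transfer function} of $\tau$; here $\dD$ is the open unit
disk. The system is \textit{controllable} when the ranges of the
operators $A^kB$ span $\sH$, and \textit{minimal} when the ranges of the
operators $A^{*k}C^*$ do so as well. It will be called
\textit{collocated} if $\sM=\sN$ and $C=B^*$.

With no restriction on $A$, the functions \eqref{transfer} fill the Schur
class ${\bf S}(\sM,\sN)$ of contractive holomorphic functions on $\dD$;
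see D.Z.~Arov \cite{Arov}. When $A$ is normal, the state splits into
orthogonal modes which evolve independently. Systems of this kind were
considered, without passivity, by R.W.~Brockett and P.A.~Fuhrmann
\cite{BF}. Passive ones were investigated by Yu.M.~Arlinski\u{\i},
S.~Hassi, and H.S.V.~de~Snoo \cite{AHS}, who obtained conditions for
minimality, stability, and unitary similarity. They also identified the
transfer functions in one case, that of \textit{quasi-selfadjoint}
systems, where $A=A^*$ and $C=B^*$. The resulting class
${\bf S}^{qs}(\sN)$ is described in \cite[Theorem~5.1]{AHS} by means of
Herglotz--Nevanlinna functions. For a general normal $A$ this approach is
unavailable, since $\Theta$ need not continue across the unit circle
$\dT$ and does not determine the spectral measure of $A$.

The present paper deals with the realization problem for the whole class
$\Sn(\sM,\sN)$ of transfer functions of passive systems with a normal
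main operator, and for its collocated subclass $\Sc(\sN)$. Put
\begin{equation}\label{h}
h(\Theta)=\inf\Bigl\{\Bigl\|\sum_{i\ge0}C_iC_i^*\Bigr\|^{1/2}
\Bigl\|\sum_{j\ge0}B_j^*B_j\Bigr\|^{1/2}:\
\Theta_{i+j+1}=C_iB_j,\ i,j\ge0\Bigr\},
\end{equation}
where $B_j\in\bL(\sM,\sK)$, $C_i\in\bL(\sK,\sN)$, the Hilbert space $\sK$
is arbitrary, and the series are required to converge strongly. If there
is no such factorization, then $h(\Theta)=\infty$. The main result,
Theorem~\ref{main}, states that
\[
\|\Theta(0)\|+3h(\Theta)\le1\quad\Longrightarrow\quad
\Theta\in\Sn(\sM,\sN)\quad\Longrightarrow\quad h(\Theta)\le1 ,
\]
whatever the dimensions of $\sM$ and $\sN$. Exact criteria for both
classes, with the spectrum of $A$ in a prescribed set, are given in
Theorem~\ref{exact}. With $m$ inputs and $m$ outputs the sum of the Hankel
singular values is at most $m$, and for $m=1$ a controllable system can
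attain this bound only if $A$ is a M\"obius transform of a selfadjoint
operator. Section~\ref{seccol} shows that collocation is not merely a
positivity condition: it carries an additional cost of exact order
$\log^2$. Section~\ref{secpoles} concerns realizations with prescribed
eigenvalues.

The closest earlier results belong to function theory. The sums of
M\"obius functions with summable coefficients form the Besov space
$B^1_{1,1}$, see \cite{CR,AFP}, and by V.V.~Peller's theorem \cite{Peller}
this is the space of symbols of nuclear Hankel operators. Given
Lemma~\ref{moebius} below, the scalar case of Theorem~\ref{main} with an
unspecified constant follows from these facts. Explicit scalar estimates
by area integrals are due to F.F.~Bonsall and D.~Walsh \cite{BW}, and the
computation in Section~\ref{sechankel} is of the same kind. Vector-valued
and operator space forms of Peller's theorem appear in \cite{Peller} and
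\cite{dlS}; Theorem~\ref{main} may be viewed as an explicit dual
counterpart of the trace class case of \cite{dlS}, which is not used here.
Positive sums of Poisson kernels, without the constraint imposed by
passivity, were studied in \cite{HL}. The weight $\log^2$ and the harmonic
function which shows its sharpness go back to M.L.~Cartwright's work on
one-sided growth \cite{Cart}.

Three questions are not settled. The best constant in Theorem~\ref{main}
is only shown to lie between $e/2$ and $3$. For $\Sc(\sN)$ the criterion
of Theorem~\ref{exact} is not reduced to a single condition such as
\eqref{h}. Finally, a minimal realization with a normal main operator
need not exist (Example~\ref{delay}), and the functions which have one
are not described.

\section{Preliminaries}

Normalized Lebesgue measure is denoted by $dm$ on $\dT$ and by $dS$ on
$\dD$. The trace norm is written as $\|\cdot\|_1$. For $|a|\le1$ let
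\begin{equation}\label{ba}
b_a(\lambda)=\frac{\lambda-\bar a}{1-a\lambda}
=\sum_{k=0}^\infty\beta_k(a)\lambda^k,\qquad\lambda\in\dD,
\end{equation}
so that
\[
\beta_0(a)=-\bar a,\qquad \beta_k(a)=(1-|a|^2)a^{k-1},\quad k\ge1 .
\]
For $a\in\dT$ the function $b_a$ is the constant $-\bar a$. If $N$ is a
normal contraction, then $b_N(\lambda)$ and $\beta_k(N)$ are defined by
the spectral theorem.

\subsection{Contractive block operators}

For a contraction $X$ write $D_X=(I-X^*X)^{1/2}$, and let $\sD_X$ be the
closure of $\ran D_X$. Recall that the Julia operator
\[
\begin{pmatrix}-X^*&D_X\\ D_{X^*}&X\end{pmatrix}
\]
is unitary. The following parametrization is well known; see \cite{DKW}
and \cite[Section~2.3]{AHS}.

\begin{theorem}\label{param}
The operator \eqref{T} is contractive if and only if $A$ is contractive
and
\[
B=D_{A^*}M,\qquad C=KD_A,\qquad D=-KA^*M+D_{K^*}XD_M
\]
for some contractions $M:\sM\to\sD_{A^*}$, $K:\sD_A\to\sN$, and
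$X:\sD_M\to\sD_{K^*}$.
\end{theorem}

The operators $K$ and $X$ will be extended by zero to $\sH$ and $\sM$. If
$A$ is normal, then $D_A=D_{A^*}$, and \eqref{transfer} becomes
\begin{equation}\label{KM}
\Theta(\lambda)=Kb_A(\lambda)M+D_{K^*}XD_M .
\end{equation}

\subsection{Two dilation theorems}

The first statement below combines theorems of Wittstock and Paulsen, and
the second those of Arveson and Stinespring; see
\cite[Chapters~4, 7, and 8]{Paulsen}.

\begin{theorem}\label{dil}
Let $Y\subset\dC$ be compact, let $\mathcal X$ be a linear subspace of
$C(Y)$, and let $\phi:\mathcal X\to\bL(\sM,\sN)$ be linear.
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item If $\phi$ is completely contractive, then $\phi(f)=W^*f(N)V$, where
$N$ is normal, $\sigma(N)\subset Y$, and $V,W$ are contractions.
\item If $\sM=\sN$, the space $\mathcal X$ is selfadjoint and contains
$1$, and $\phi$ is unital and completely positive, then such a formula
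holds with $W=V$ an isometry.
\end{enumerate}
\end{theorem}

\subsection{Sampling sets}

Let $\varrho(z,a)=|z-a|/|1-\bar za|$. A set $\Lambda\subset\dD$ is
\textit{separated} if $\varrho$ is bounded away from zero on pairs of
distinct points of $\Lambda$. Its \textit{lower uniform density} is
\[
D^-(\Lambda)=\liminf_{r\to1}\ \inf_{z\in\dD}\
\Bigl(\log\frac1{1-r}\Bigr)^{-1}
\sum_{\substack{a\in\Lambda\\ 1/2<\varrho(z,a)<r}}
\log\frac1{\varrho(z,a)} .
\]
The next result is a case of K.~Seip's sampling theorem.

\begin{theorem}[\cite{Seip}]\label{seip}
For a separated set $\Lambda$ one has $D^-(\Lambda)>1$ if and only if
there is a constant $L$ such that
\begin{equation}\label{samp}
\sup_{z\in\dD}(1-|z|^2)|g(z)|\le L\sup_{a\in\Lambda}(1-|a|^2)|g(a)|
\end{equation}
for all holomorphic functions $g$ on $\dD$ for which the left side is
finite.
\end{theorem}

\section{The classes $\Sn$ and $\Sc$}

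\subsection{Representation by M\"obius functions}

\begin{definition}
Let $E\subset\ovl\dD$ be closed. The class $\Sn_E(\sM,\sN)$ is formed by
the transfer functions of those passive systems whose main operator is
normal with spectrum in $E$. The class $\Sc_E(\sN)$ is obtained by
requiring in addition that the system be collocated. The subscript is
omitted when $E=\ovl\dD$.
\end{definition}

Thus ${\bf S}^{qs}(\sN)=\Sc_{[-1,1]}(\sN)$. The constant term in
\eqref{KM} can be absorbed by adding $\dT$ to the spectrum.

\begin{lemma}\label{moebius}
A function $\Theta$ belongs to $\Sn_E(\sM,\sN)$ if and only if
\begin{equation}\label{WV}
\Theta(\lambda)=W^*b_N(\lambda)V,\qquad\lambda\in\dD,
\end{equation}
where $N$ is normal, $\sigma(N)\subset E\cup\dT$, and $V,W$ are
contractions. It belongs to $\Sc_E(\sN)$ if and only if \eqref{WV} holds
with $W=V$ an isometry.
\end{lemma}

\begin{proof}
Suppose that \eqref{WV} holds. The operator
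\begin{equation}\label{sys}
\begin{pmatrix}-W^*N^*V&W^*D_N\\ D_NV&N\end{pmatrix}
=\begin{pmatrix}W^*&0\\0&I\end{pmatrix}
\begin{pmatrix}-N^*&D_N\\ D_N&N\end{pmatrix}
\begin{pmatrix}V&0\\0&I\end{pmatrix}
\end{equation}
is a contraction, and the transfer function of the corresponding system is
$\Theta$. Replace the state space by the smallest reducing subspace of $N$
which contains $\ran D_NV$ and $\ran D_NW$. This does not change $\Theta$.
The new state space is separable and lies in $\sD_N$, so the spectrum of
the new main operator lies in the closure of $\sigma(N)\cap\dD$, and hence
in $E$. If $W=V$, the system is collocated.

Conversely, start from \eqref{KM}. Write $X=J_2^*UJ_1$ with a unitary $U$
and isometries $J_1,J_2$; for $U$ one can take the Julia operator of the
contraction $u\oplus v\mapsto0\oplus Xu$ on $\sM\oplus\sN$. Since
$b_{-U^*}(\lambda)=U$, formula \eqref{WV} holds with
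\[
N=A\oplus(-U^*),\qquad V=\begin{pmatrix}M\\ J_1D_M\end{pmatrix},\qquad
W=\begin{pmatrix}K^*\\ J_2D_{K^*}\end{pmatrix},
\]
and $V,W$ are isometries. In the collocated case $D_AK^*=D_AM$, so that
$K^*=M$. Taking for $U$ the Julia operator of $X$ itself, one then has
$J_1=J_2$ and $W=V$.
\end{proof}

\subsection{Exact criteria}

To a finite sequence $G=(G_k)_{k\ge0}$ of square matrices of a common
size associate the matrix function
\[
\widehat G(a)=\sum_{k\ge0}\beta_k(a)G_k
=-\bar aG_0+(1-|a|^2)\sum_{k\ge1}a^{k-1}G_k,\qquad |a|\le1 .
\]

\begin{theorem}\label{exact}
Let $\Theta:\dD\to\bL(\sM,\sN)$ be holomorphic and let $E\subset\ovl\dD$
be closed.
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\Theta\in\Sn_E(\sM,\sN)$ if and only if, for all $G$,
\begin{equation}\label{test}
\Bigl\|\sum_k\Theta_k\otimes G_k\Bigr\|
\le\max_{a\in E\cup\dT}\|\widehat G(a)\| .
\end{equation}
\item For $\sM=\sN$, one has $\Theta\in\Sc_E(\sN)$ if and only if, for all
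$G$ and all Hermitian matrices $H$ of the same size,
\[
\RE\widehat G\le H\ \text{ on }E\cup\dT\quad\Longrightarrow\quad
\RE\sum_k\Theta_k\otimes G_k\le I\otimes H .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Formula \eqref{WV} means that $\Theta_k=W^*\beta_k(N)V$ for all $k$. Hence
both conditions are necessary by the spectral theorem.

If \eqref{test} holds, then $\phi(\beta_k)=\Theta_k$ determines a
well-defined complete contraction on the span of the functions $\beta_k$
in $C(E\cup\dT)$. Theorem~\ref{dil}\,(i) gives \eqref{WV}.

For (ii) let $\mathcal X$ be the span of $1,\beta_k,\bar\beta_k$. The
Hermitian matrices over $\mathcal X$ are precisely the functions
$H-\RE\widehat G$. For matrices of size one the assumed implication shows
that
\[
H-\RE\widehat G\ \longmapsto\ HI-\RE\sum_kG_k\Theta_k
\]
is well defined on the real functions in $\mathcal X$. Its complex linear
extension $\phi$ satisfies $\phi(1)=I$, $\phi(\beta_k)=\Theta_k$, and
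$\phi(\bar\beta_k)=\Theta_k^*$. The implication for arbitrary size says
that $\phi$ is completely positive. Now apply Theorem~\ref{dil}\,(ii).
\end{proof}

In particular, $\Sn_E(\sM,\sN)$ is absolutely convex and closed under weak
convergence of the Taylor coefficients.

\section{Hankel matrices and the realization of the class $\Sn$}
\label{sechankel}

\subsection{The realization theorem}

Every passive system factorizes the Hankel matrix of its transfer
function, with $C_i=CA^i$ and $B_j=A^jB$. Passivity bounds the two Gramians
$\sum C_i^*C_i$ and $\sum B_jB_j^*$, which act in the state space. In
\eqref{h} the factors stand in the opposite order. Up to an absolute
constant, the boundedness of these reversed sums is the only restriction
that normality imposes.

\begin{theorem}\label{main}
Let $\Theta:\dD\to\bL(\sM,\sN)$ be holomorphic.
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
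\item If $\Theta\in\Sn(\sM,\sN)$, then $\|\Theta(0)\|\le1$ and
$h(\Theta)\le1$.
\item Let $\Theta_{i+j+1}=C_iB_j$ be a factorization through a separable
space $\sK$, with $\sum C_iC_i^*\le I$ and $\sum B_j^*B_j\le I$. In
$L^2(\dD,dS;\sK)$ let $N$ be the multiplication by $\bar z$, and for
$u\in\sM$, $v\in\sN$ put
\begin{align*}
(Vu)(z)&=(1-|z|^2)^{1/2}\sum_{j\ge0}(j+1)z^jB_ju,\\
(Wv)(z)&=(1-|z|^2)^{1/2}\sum_{i\ge0}(i+1)\bar z^{\,i}C_i^*v .
\end{align*}
Then \eqref{sys} defines a passive system with the transfer function
$(\Theta-\Theta(0))/3$.
\item If $\|\Theta(0)\|+3h(\Theta)\le1$, then $\Theta\in\Sn(\sM,\sN)$.
\end{enumerate}
Consequently, some positive multiple of $\Theta$ belongs to
$\Sn(\sM,\sN)$ if and only if $h(\Theta)<\infty$.
\end{theorem}

\begin{proof}
(i) Use \eqref{WV}. Then $\|\Theta(0)\|\le1$, and
$\Theta_{i+j+1}=C_iB_j$ with $C_i=W^*D_NN^i$ and $B_j=N^jD_NV$. Since $N$
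is normal,
\[
\sum_{i<n}C_iC_i^*=W^*\bigl(I-(N^*N)^n\bigr)W,\qquad
\sum_{j<n}B_j^*B_j=V^*\bigl(I-(N^*N)^n\bigr)V .
\]
Both sums are bounded by $I$.

(ii) The proof rests on the identities
\begin{equation}\label{beta1}
\int_\dD(1-|z|^2)|z|^{2n}\,dS=\frac1{(n+1)(n+2)},
\end{equation}
\begin{equation}\label{beta2}
\int_\dD(1-|z|^2)^2|z|^{2n}\,dS=\frac2{(n+1)(n+2)(n+3)} .
\end{equation}
The series defining $Vu$ and $Wv$ converge locally uniformly in $\dD$. By
\eqref{beta1},
\[
\|Vu\|^2=\sum_{j\ge0}\frac{j+1}{j+2}\,\|B_ju\|^2\le\|u\|^2 ,
\]
and in the same way $\|W\|\le1$. Hence \eqref{sys} is a contraction.
Because $C_iB_j$ depends only on $i+j$, and
\[
\sum_{i+j=n}(i+1)(j+1)=\frac{(n+1)(n+2)(n+3)}6 ,
\]
the integrable function $((Vu)(z),(Wv)(z))_\sK$ equals
\[
(1-|z|^2)\sum_{n\ge0}\frac{(n+1)(n+2)(n+3)}6\,(\Theta_{n+1}u,v)\,z^n .
\]
Multiply it by $\beta_{n+1}(\bar z)=(1-|z|^2)\bar z^{\,n}$ and integrate in
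polar coordinates. Only one term of the series survives on each circle,
and \eqref{beta2} gives
\[
W^*\beta_{n+1}(N)V=\tfrac13\,\Theta_{n+1},\qquad n\ge0 .
\]
After multiplication by $\beta_0(\bar z)=-z$ no term survives, so that
$W^*\beta_0(N)V=0$. This proves (ii).

(iii) Let $t>h(\Theta)$. After a rescaling of the factors, (ii) applies to
$\Theta/t$. The space $\sK$ may be taken separable, since it can be
replaced by the closed span of the ranges of the $B_j$. Thus
$(\Theta-\Theta(0))/(3t)$ satisfies \eqref{test} with $E=\ovl\dD$. As
$\|\widehat G\|=\|G_0\|$ on $\dT$, one obtains
\[
\Bigl\|\sum_k\Theta_k\otimes G_k\Bigr\|
\le\bigl(\|\Theta(0)\|+3t\bigr)\max_{|a|\le1}\|\widehat G(a)\| .
\]
Let $t$ decrease to $h(\Theta)$ and apply Theorem~\ref{exact}.
\end{proof}

\begin{remark}
No criterion independent of the dimension can be based on the scalar
functions $(\Theta(\lambda)u,v)$ alone. Let $U_k$, $n<k\le2n$, be
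anticommuting selfadjoint unitary matrices, so that
$\|\sum c_kU_k\|^2\le2\sum|c_k|^2$, and put
$\Theta(\lambda)=\sum\lambda^kU_k$. For unit vectors $u,v$ one has
$\sum|(U_ku,v)|^2\le2$. The Hankel matrix of $(\Theta u,v)$ therefore has
rank at most $2n$, Hilbert--Schmidt norm at most $2\sqrt n$, and trace
norm at most $3n$. By Corollary~\ref{finite} below, all the functions
$(\Theta u,v)/(9n)$ belong to $\Sn(\dC,\dC)$. On the other hand, for the
complex conjugate matrices $G_k=\ovl{U_k}$,
\[
\Bigl\|\sum U_k\otimes G_k\Bigr\|=n,\qquad
\|\widehat G(a)\|\le\sqrt{2n}\,(1-|a|^2)|a|^n\le\sqrt{2/n}.
\]
Hence $c\Theta\in\Sn$ requires $|c|\le\sqrt2\,n^{-3/2}$.
\end{remark}

\subsection{Finite-dimensional input and output spaces}

Let $\Gamma_\Theta=(\Theta_{i+j+1})_{i,j\ge0}$ be the Hankel matrix of
$\Theta$, acting from $l_2(\sM)$ to $l_2(\sN)$.

\begin{corollary}\label{finite}
Let $\dim\sM=m$ and $\dim\sN=n$ be finite. Then
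\[
\|\Theta(0)\|+3\|\Gamma_\Theta\|_1\le1\ \Longrightarrow\
\Theta\in\Sn(\sM,\sN)\ \Longrightarrow\
\|\Gamma_\Theta\|_1\le\sqrt{mn}.
\]
A positive multiple of $\Theta$ belongs to $\Sn(\sM,\sN)$ if and only if
\begin{equation}\label{besov}
\int_\dD\|\Theta''\|\,dS<\infty .
\end{equation}
\end{corollary}

\begin{proof}
A factorization in \eqref{h} writes $\Gamma_\Theta$ as the product of the
column $(C_i)$ and the row $(B_j)$. Their squared Hilbert--Schmidt norms
are $\tr\sum C_iC_i^*$ and $\tr\sum B_j^*B_j$. This gives
$\|\Gamma_\Theta\|_1\le\sqrt{mn}\,h(\Theta)$. Conversely, if
$\Gamma_\Theta$ is nuclear, its polar decomposition provides a
factorization in which both traces equal $\|\Gamma_\Theta\|_1$, so that
$h(\Theta)\le\|\Gamma_\Theta\|_1$. The implications now follow from
Theorem~\ref{main}. By Peller's theorem \cite[Chapter~6]{Peller}, a scalar
Hankel matrix $\Gamma_\theta$ is nuclear if and only if
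$\theta''\in L^1(dS)$. Applied to the entries of $\Theta$, this yields the
last assertion.
\end{proof}

\subsection{Two extreme cases}

Let $\sM=\sN=\dC$ and let $A$ be normal, with spectral measure
$\mathcal E$. Then $M$ and $K^*$ in \eqref{KM} are vectors in the unit
ball of $\sD_A$. Define the following measures on $\dD$:
\[
\mu=(\mathcal E(\cdot)M,K^*),\qquad \sigma=(\mathcal E(\cdot)M,M),\qquad
\sigma_*=(\mathcal E(\cdot)K^*,K^*).
\]
One has $\Theta_k=\int\beta_k\,d\mu$ for $k\ge1$. The densities with
respect to $\sigma+\sigma_*$ satisfy
$|\mu'|\le(\sigma'\sigma_*')^{1/2}\le(\sigma'+\sigma_*')/2$. Therefore
$|\mu|(\dD)\le1$, and
\begin{equation}\label{equal}
|\mu|(\dD)=1\quad\Longrightarrow\quad\sigma=\sigma_*=|\mu| .
\end{equation}
A quasi-selfadjoint system with $\|M\|=1$ has $\Gamma_\Theta\ge0$ and
$\tr\Gamma_\Theta=1$, so it attains the bound of Corollary~\ref{finite}.
In the other direction the following holds.

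\begin{proposition}
Let $\tau=\{T;\dC,\dC,\sH\}$ be a controllable passive system with a
normal main operator $A$. If $\|\Gamma_\Theta\|_1=1$, then $\varphi(A)$ is
selfadjoint for some conformal automorphism $\varphi$ of $\dD$.
\end{proposition}

\begin{proof}
The vectors $e_a=(1-|a|^2)^{1/2}(a^k)_{k\ge0}$ have norm one in $l_2$, and
$\Gamma_\Theta=\int(\cdot,e_{\bar a})e_a\,d\mu(a)$. Choose a contraction
$Z$ with
\[
1=\tr(Z\Gamma_\Theta)=\int_\dD(Ze_a,e_{\bar a})\,d\mu(a).
\]
Then $|\mu|(\dD)=1$, and on the support of $\mu$ in $\dD$ one has
$Ze_a=\omega(a)e_{\bar a}$ with $|\omega(a)|=1$. For $a,b$ in this support
$Z^*Ze_a=e_a$, and hence
\[
(e_a,e_b)=(Ze_a,Ze_b)=\omega(a)\ovl{\omega(b)}\,\ovl{(e_a,e_b)} .
\]
It follows that $(1-a\bar b)(1-b\bar c)(1-c\bar a)$ is real for any three
points of the support. An automorphism of $\dD$ multiplies this product by
a positive number. Move one point $c$ of the support to $0$; the condition
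then says that $a\bar b$ is real, so that the support lies on a diameter.
Thus some automorphism $\varphi$ is real $|\mu|$-almost everywhere. By
\eqref{equal} and controllability, $\mathcal E$ vanishes on the null sets
of $|\mu|$. Hence $\varphi(A)$ is selfadjoint.
\end{proof}

The next statement extends the description of the inner matrix functions
in ${\bf S}^{qs}$ given in \cite[Section~5]{AHS}.

\begin{proposition}
The functions in $\Sn(\dC^m,\dC^m)$ with unitary boundary values almost
everywhere are precisely
\[
U_1\,\diag(b_{a_1},\dots,b_{a_m})\,U_2,
\]
where $U_1,U_2$ are constant unitary matrices and $|a_j|\le1$.
\end{proposition}

\begin{proof}
These functions belong to the class by Lemma~\ref{moebius}. Conversely,
let $\Theta$ in \eqref{WV} have unitary boundary values. The strong radial
limits $b_N(\zeta)$, $\zeta\in\dT$, exist and are unitary. Hence $V$ and
$W$ are isometries and $b_N(\zeta)\ran V=\ran W$ for almost all $\zeta$.
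Taking Fourier coefficients shows that the span $\sH_0$ of the spaces
$N^kD_N^2\,\ran V$, $k\ge0$, lies in $\ran W$. Being finite-dimensional
and invariant, $\sH_0$ reduces $N$, and so
$\sH_0=b_N(\zeta)^*\sH_0\subset\ran V$. If $x\in\ran V\ominus\sH_0$, then
$D_N^2x\in\sH_0$, whence $\|D_Nx\|^2=0$ and $b_N(\lambda)x=-N^*x$. It
remains to diagonalize $N$ on $\sH_0$.
\end{proof}

\section{Collocated systems}\label{seccol}

\subsection{A positivity condition}

Let $\sM=\sN$ and $\Theta_1=\Theta_1^*$. Associate with $\Theta$ the
selfadjoint harmonic function
\[
F_\Theta(z)=\Theta_1+\sum_{k\ge1}
\bigl(\Theta_{k+1}z^k+\Theta_{k+1}^*\bar z^{\,k}\bigr),\qquad z\in\dD .
\]
For $\Theta=b_a$ this is the function
\[
q_a(z)=(1-|a|^2)P(az),\qquad P(w)=\RE\frac{1+w}{1-w},
\]
and $0\le q_a\le4$. Lemma~\ref{moebius} shows that $F_\Theta\ge0$ for every
$\Theta\in\Sc(\sN)$. By analogy with the quasi-selfadjoint case one could
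expect that this positivity, together with $\Theta\in\Sn$, ensures a
collocated realization of a multiple of $\Theta$. That is false even for
scalar functions with $F_\Theta\ge1/2$. Put
\[
\ell(z)=\log\frac e{1-|z|}.
\]

\begin{theorem}\label{coll}
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item Let $\Theta:\dD\to\bL(\sN)$ be holomorphic, with
$\Theta_1=\Theta_1^*$ and $F_\Theta\ge\delta I$ on $\dD$ for some
$\delta>0$. If
\begin{equation}\label{log2}
\int_\dD\|\Theta''\|\,\ell^2\,dS<\infty ,
\end{equation}
then a positive multiple of $\Theta$ belongs to $\Sc(\sN)$.
\item Let $w\ge0$ be continuous on $\dD$, with $w(z)=o(\ell(z)^2)$ as
$|z|\to1$. Then there is a function $\Theta\in\Sn(\dC,\dC)$ with
$F_\Theta\ge1/2$ and $\int_\dD|\Theta''|\,w\,dS<\infty$, no positive
multiple of which belongs to $\Sc(\dC)$.
\end{enumerate}
\end{theorem}

\subsection{Construction of collocated realizations}

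The following lemma replaces one mode taken with a negative sign by modes
with positive signs, and bounds their total weight.

\begin{lemma}\label{sweep}
Let $\kappa=8e$. For every $a\in\dD$ there is a positive measure $\rho_a$
on $\dD$, depending measurably on $a$, such that
\[
\kappa-q_a(z)=\int_\dD q_c(z)\,d\rho_a(c),\quad z\in\dD,
\qquad\rho_a(\dD)\le4\kappa\,\ell(a)^2 .
\]
\end{lemma}

\begin{proof}
By rotation it suffices to consider $0\le a<1$. Put
\[
\alpha=1-\frac1{2\ell(a)},\qquad\eta=(1-a)^{1/\alpha},\qquad
r=1-\frac\eta2,\qquad b=\frac{1-\eta}r ,
\]
and define
\[
\psi(\zeta)=1-(1-r\zeta)^\alpha .
\]
This function is holomorphic near $\ovl\dD$, and $\psi(0)=0$, $\psi(b)=a$.
Since $1/\alpha-1\le1/\ell(a)$, one has $\eta\ge(1-a)/e$. Moreover,
$0\le b\le1-\eta/2$. Consequently
\begin{equation}\label{harnack}
(1-a^2)P(b\bar\zeta)\le2(1-a)\,\frac4\eta\le\kappa,\qquad\zeta\in\dT .
\end{equation}

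For $|\zeta|\le1$ write $1-r\zeta=se^{i\theta}$, where $|\theta|<\pi/2$ and
$0<s\le2\cos\theta$. Concavity of the power and of the cosine gives
\[
s^\alpha\le\alpha s+1-\alpha\le2\alpha\cos\theta+1-\alpha,\qquad
\cos\alpha\theta\ge\alpha\cos\theta+1-\alpha .
\]
Therefore
\begin{equation}\label{inside}
1-|\psi(\zeta)|^2=s^\alpha(2\cos\alpha\theta-s^\alpha)
\ge(1-\alpha)|1-r\zeta|^\alpha ,
\end{equation}
and in particular $\psi(\ovl\dD)\subset\dD$. Let $\rho_a$ be the image
under $\psi$ of the measure
\[
\frac{\kappa-(1-a^2)P(b\bar\zeta)}{1-|\psi(\zeta)|^2}\,dm(\zeta),
\]
which is positive by \eqref{harnack}. Poisson's formula for the harmonic
function $\zeta\mapsto P(\psi(\zeta)z)$, at the points $0$ and $b$, shows
that $\int q_c(z)\,d\rho_a(c)=\kappa-q_a(z)$. Finally, $r\ge1/2$ implies
$|1-re^{it}|\ge|t|/\pi$ for $|t|\le\pi$. By \eqref{inside},
\[
\rho_a(\dD)\le\frac\kappa{1-\alpha}\int_0^1x^{-\alpha}\,dx
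=\frac\kappa{(1-\alpha)^2}=4\kappa\,\ell(a)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coll}\,{\rm(i)}]
Call a function \textit{attainable} if it has the form
$\int_\dD q_a\,d\mu(a)$ with a bounded positive $\bL(\sN)$-valued measure
$\mu$. It suffices to show that $F_\Theta$ is attainable. Indeed, in that
case $R=\Theta-\int b_a\,d\mu(a)$ is constant. By Naimark's theorem,
$c\mu=M^*\mathcal E(\cdot)M$ with a spectral measure $\mathcal E$ on $\dD$.
For small $c>0$ one has $\|M\|^2\le1/2$, and $X=cD_M^{-1}RD_M^{-1}$ is a
contraction. Theorem~\ref{param} with $A=\int a\,d\mathcal E(a)$ and
$K=M^*$ then gives a collocated passive realization of $c\Theta$.

Put
\[
g(z)=(z\Theta(z))''=\sum_{k\ge0}(k+1)(k+2)\Theta_{k+1}z^k,\qquad
u(a)=g(\bar a)+g(\bar a)^*-g(0).
\]
The function $u$ is harmonic and selfadjoint. By \eqref{log2} the means of
$\|\Theta'\|$ over the circles $|z|=r$ are bounded. Since
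$g=2\Theta'+z\Theta''$, it follows that $\|u\|\ell^2$ is integrable.
Comparing coefficients with the help of \eqref{beta1} gives
\[
F_\Theta(rz)=\int_\dD q_a(z)\,u(ra)\,dS(a),\qquad0<r\le1 .
\]
The circular means of the subharmonic function $\|u\|$ increase with the
radius. Hence, by dominated convergence, one can fix $r<1$ such that
$v(a)=u(a)-u(ra)$ satisfies
\[
\gamma:=\kappa\int_\dD\|v\|\,dS\le\delta,\qquad
\int_\dD\|v\|\,\ell^2\,dS<\infty .
\]
Now decompose
\begin{align*}
F_\Theta(z)=\bigl(F_\Theta(rz)-\gamma I\bigr)
&+\int_\dD q_a(z)\bigl(v(a)+\|v(a)\|I\bigr)\,dS(a)\\
&+\int_\dD\bigl(\kappa-q_a(z)\bigr)\|v(a)\|I\,dS(a).
\end{align*}
The second term is attainable by definition, and the third one by
Lemma~\ref{sweep}. The first term, say $F_0$, is nonnegative and harmonic
for $|z|<1/r$. For $r<s<1$ Poisson's formula reads
\[
F_0(z)=\frac1{1-s^2}\int_\dT q_{s\bar\zeta}(z)\,F_0(\zeta/s)\,dm(\zeta),
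\]
so that $F_0$ is attainable too.
\end{proof}

\subsection{Sharpness of the weight}

\begin{proof}[Proof of Theorem~\ref{coll}\,{\rm(ii)}]
Consider the harmonic function
\[
f(z)=\RE(\omega\log^2\omega),\qquad
\omega=\frac{1+z}{1-z}=Re^{i\theta},\quad|\theta|<\frac\pi2 .
\]
With $x=\log R$, minimizing a quadratic polynomial in $x$ gives
\[
f(z)=R\bigl((x^2-\theta^2)\cos\theta-2x\theta\sin\theta\bigr)
\ge-\frac{R\theta^2}{\cos\theta}.
\]
Since $1-|z|^2=4R\cos\theta/|1+\omega|^2\le4\cos\theta/R$, one has
\begin{equation}\label{lower}
(1-|z|^2)f(z)\ge-\pi^2,\qquad z\in\dD .
\end{equation}
On the other hand, $f(0)=0$ and
\begin{equation}\label{upper}
(1-a^2)f(a)\ge\log^2\frac1{1-a},\qquad0\le a<1 .
\end{equation}

For $0\le a<1$ the mean of $|b_a''(z)|=2a(1-a^2)|1-az|^{-3}$ over the
circle $|z|=r$ is at most a constant times $(1-a)(1-ar)^{-2}$. Integration
in $r$ shows that, as $a\to1$,
\[
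\int_\dD|b_a''|\,dS=O(1),\qquad
\int_\dD|b_a''|\,\ell^2\,dS=O(\ell(a)^2).
\]
For every $\varepsilon>0$ the function $w-\varepsilon\ell^2$ is bounded
above, and hence $\int|b_a''|\,w\,dS=o(\ell(a)^2)$. Choose $a_j\in(0,1)$,
$j\in\dN$, so close to $1$ that the numbers
$c_j=\bigl(\log\frac1{1-a_j}\bigr)^{-2}$ satisfy
\[
c_j\le2^{-j-4},\qquad c_j\int_\dD|b_{a_j}''|\,w\,dS\le2^{-j},
\]
and put
\[
\Theta=\frac{16}{17}\Bigl(b_0-\sum_{j\ge1}c_jb_{a_j}\Bigr).
\]
Then $\Theta\in\Sn(\dC,\dC)$, because this class is absolutely convex and
closed. Furthermore, $F_\Theta\ge\frac{16}{17}\cdot\frac34>\frac12$, and
$|\Theta''|w$ is integrable.

Suppose that a positive multiple of $\Theta$ belongs to $\Sc(\dC)$. By
Lemma~\ref{moebius} there is a finite positive measure $\mu$ on $\dD$ such
that
\[
\int_\dD(1-|a|^2)p(a)\,d\mu(a)=p(0)-\sum_jc_j(1-a_j^2)p(a_j)
\]
for all polynomials $p$. Taking real parts and uniform limits, one may
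substitute $p(a)=f(ra)$ with $r<1$. Then \eqref{lower} gives
\[
\sum_jc_j(1-a_j^2)f(ra_j)\le\pi^2\mu(\dD).
\]
The terms on the left are nonnegative, and by \eqref{upper} each of them
has a limit not less than $1$ as $r\to1$. This is a contradiction.
\end{proof}

\section{Realizations with prescribed eigenvalues}\label{secpoles}

The main operator in Theorem~\ref{main}\,(ii) has spectrum $\ovl\dD$. At
the expense of another constant factor it can be replaced by a diagonal
operator whose eigenvalues are fixed in advance. If $\Lambda\subset\dD$ is
separated, then $\ovl\Lambda\cup\dT=\Lambda\cup\dT$. The proof of
Lemma~\ref{moebius} therefore shows that each function in
$\Sn_{\ovl\Lambda}$ has a passive realization whose state space has an
orthonormal basis of eigenvectors of $A$, with eigenvalues in $\Lambda$.

\begin{theorem}\label{poles}
For a separated set $\Lambda\subset\dD$ the following are equivalent:
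\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $D^-(\Lambda)>1$;
\item there is $c>0$ such that
$c\,\Sn(\sM,\sN)\subset\Sn_{\ovl\Lambda}(\sM,\sN)$ for all $\sM,\sN$;
\item every function in $\Sn(\dC,\dC)$ has a positive multiple in
$\Sn_{\ovl\Lambda}(\dC,\dC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) Write $\widehat G(a)=-\bar aG_0+(1-|a|^2)g(a)$ and
assume that $\|\widehat G\|\le1$ on $\Lambda\cup\dT$. Then $\|G_0\|\le1$,
and $(1-|a|^2)\|g(a)\|\le2$ on $\Lambda$. Applying \eqref{samp} to the
polynomials $(g(a)x,y)$ gives $\|\widehat G\|\le1+2L$ on $\ovl\dD$. By
Theorem~\ref{exact}, (ii) holds with $c=(1+2L)^{-1}$.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i) Let $\mathcal G$ be the set of polynomials $g$ with
$(1-|a|^2)|g(a)|\le1$ on $\Lambda$. For any complex measure $\mu$ on
$\ovl\dD$, the function $\int b_a\,d\mu(a)$ has a positive multiple in
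$\Sn(\dC,\dC)$, and hence in $\Sn_{\ovl\Lambda}(\dC,\dC)$. By \eqref{test},
\[
\sup_{g\in\mathcal G}\Bigl|\int(1-|a|^2)g(a)\,d\mu(a)\Bigr|<\infty .
\]
The uniform boundedness principle now yields \eqref{samp} for polynomials.
For a polynomial $g$ the values $(1-|a|^2)g(a)$, $a\in\Lambda$, form an
element of $c_0(\Lambda)$. By the Hahn--Banach theorem, for each $z\in\dD$
there are numbers $t_a$ with $\sum|t_a|\le L$ and
\[
(1-|z|^2)g(z)=\sum_{a\in\Lambda}t_a(1-|a|^2)g(a)
\]
for all polynomials $g$. If $g$ is holomorphic and $(1-|a|^2)g(a)$ is
bounded on $\dD$, this identity holds for $g(r\,\cdot)$, $r<1$, and then
for $g$ by dominated convergence. Thus \eqref{samp} holds in general, and
Theorem~\ref{seip} gives (i).
\end{proof}

The paper ends with an example which limits the constant in
Theorem~\ref{main}. It also shows that the existence of minimal
realizations, proved in \cite{AHS} for ${\bf S}^{qs}$, does not extend to
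$\Sn$.

\begin{example}\label{delay}
Consider the pure delay $\Theta(\lambda)=c\lambda^n$ with $n\ge2$ and
$c>0$. Let
\[
\gamma_n=\max_{0\le r\le1}(1-r^2)r^{n-1}
=\frac2{n+1}\Bigl(\frac{n-1}{n+1}\Bigr)^{(n-1)/2},
\]
and let $r_n$ be the unique point where the maximum is attained. If
$\Theta\in\Sn(\dC,\dC)$, then \eqref{test} with $\widehat G=\beta_n$ gives
$c\le\gamma_n$. Conversely,
\[
\gamma_n\lambda^n=\int_\dT b_{r_n\zeta}(\lambda)\,
\bar\zeta^{\,n-1}\,dm(\zeta)
\]
belongs to this class. Hence $c\lambda^n\in\Sn(\dC,\dC)$ exactly when
$c\le\gamma_n$. Since $h(c\lambda^n)=cn$ and $n\gamma_n\to2/e$, the factor
$3$ in Theorem~\ref{main}\,(iii) cannot be replaced by a number smaller
than $e/2$.

Now take any passive realization of $\gamma_n\lambda^n$ with a normal main
operator, and let $\mu$ and $\sigma$ be as in \eqref{equal}. The equality
$\int\beta_n\,d\mu=\gamma_n$ forces $|\mu|$ to be a probability measure on
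the circle $a=r_n\zeta$, with $d\mu=\bar\zeta^{\,n-1}d|\mu|$. As
$\Theta_k=0$ for $k>n$, one has $\int\zeta^j\,d|\mu|=0$ for $j\ge1$. Thus
$\sigma=|\mu|$ is the normalized arc length on this circle. It follows that
the nonzero vector $A^*M$ is orthogonal to all the vectors $A^kD_AM$,
$k\ge0$. No such realization is therefore controllable.
\end{example}

\end{document}
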